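\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\sch}{\mathfrak S}
\newcommand{\asch}{\widehat{\mathfrak S}}
\newcommand{\bL}{\mathbf L}
\newcommand{\bq}{\mathbf q}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{Affine quantum Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

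\begin{document}

\begin{abstract}
We solve the Giambelli problem for the affine quantum cohomology ring of the complete flag manifold $\Fl_n$. This ring, predicted by Guest and Otofuji and constructed by Mare and Mihalcea, has $n$ quantum parameters $q_0,\ldots,q_{n-1}$, and its relations are the integrals of the periodic Toda lattice. A Schubert class is represented by its Schubert polynomial with each monomial replaced by an $n\times n$ determinant, whose entries are taken from powers of a doubly infinite periodic Jacobi matrix. In the double version the class of a point is a single determinant, and divided differences produce all the other classes. At $q_0=0$ we recover the polynomials of Fomin--Gelfand--Postnikov and Kirillov--Maeno. The proof also constructs a torus-equivariant form of the ring, and it yields a residue formula for all the non-equivariant structure constants.
\end{abstract}
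\maketitle

\section{Introduction}

Let $\sigma_w$, $w\in S_n$, be the Schubert classes of the manifold $\Fl_n$ of complete flags in $\mathbb C^n$, and let $\sch_w(x)$ be the Schubert polynomials that represent them. The small quantum cohomology ring of $\Fl_n$ is the quotient of $\Z[q_1,\ldots,q_{n-1}][p_1,\ldots,p_n]$ by the integrals of the open Toda lattice \cite{GK,CF}. The \emph{Giambelli problem} for a ring presented in this way asks which polynomial represents $\sigma_w$. Fomin, Gelfand and Postnikov \cite{FGP} solved it by introducing the quantum Schubert polynomials.

Guest and Otofuji \cite{GO} predicted that the periodic Toda lattice plays the same role for the quantum cohomology of the affine flag manifold, and Mare \cite{Mare} extended their argument to other Lie types. Mare and Mihalcea \cite{MM} then constructed the required rings from curve neighborhoods in the affine flag manifold. In particular they obtained a product $\star$ on $H^*(\Fl_n;\mathbb Q)[q_0,\ldots,q_{n-1}]$, with a Chevalley formula and a presentation
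$$QH^*_{\mathrm{aff}}(\Fl_n)\cong\mathbb Q[q_0,\ldots,q_{n-1}][p_1,\ldots,p_n]/(H_1,\ldots,H_n)$$
by the integrals $H_k$ of the periodic lattice. A representative of any one class can be found from the Chevalley formula by elimination, but to our knowledge no formula for the representatives has been known.

The recipe of \cite{FGP} does not carry over. It expands $\sch_w$ into products of elementary symmetric polynomials in the nested alphabets $x_1,\ldots,x_k$ and deforms each factor separately. This works because the alphabets have different right ends, while no quantum parameter sits at their common left end. In the periodic lattice $q_0$ sits there, and all the factors interact. Already for $n=3$ the recipe gives $p_1(p_1p_2+q_1)$ for the class of a point, whereas the correct answer is $p_1(p_1p_2+q_1)-q_0p_2$.

We prove the following.
\begin{enumerate}
\item \emph{A Giambelli formula} (Theorem \ref{theorem:giambelli}). Read the indices of $p$ and $q$ modulo $n$, and let $\bL$ be the $\Z\times\Z$ tridiagonal matrix with $\bL_{j-1,j}=1$, $\bL_{jj}=p_j$ and $\bL_{j+1,j}=-q_j$. If $\sch_w(x)=\sum_aK_{w,a}\,x_1^{a_1}\cdots x_n^{a_n}$, then $\sigma_w$ is represented by
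$$\asch_w(p)=\sum_aK_{w,a}\,\det\big[(\bL^{a_j})_{ij}\big]_{1\leq i,j\leq n}.$$
This is the main theorem. For the open chain, determinantal formulas for the quantization of a monomial go back to Kirillov and Maeno \cite{KM,Kirillov}, who write the entries as quantum complete polynomials.

The formula does not come from a rule valid for all monomials: the same determinant gives the wrong answer for $x_1^4$ when $n=2$ (Remark \ref{remark:staircase}). What makes it correct for Schubert polynomials is that their monomials satisfy $a_j\leq n-j$. We first quantize all polynomials using the Lax matrix with spectral parameter $z$, which produces the Chevalley formula up to two error terms. The monomials with $a_j\leq n-j$ have no pole at $z=0$, and the errors disappear there.

\item \emph{An equivariant ring and its Giambelli formula} (Corollary \ref{corollary:equivariant}). The Chevalley operators of \cite{MM} commute on the whole polynomial ring over $\Z$. They therefore define an affine deformation of the torus-equivariant cohomology of $\Fl_n$, whose Schubert classes are represented by the divided differences of one determinant. At $q_0=0$ this determinant factors, and we obtain the quantum double Schubert polynomials of \cite{KM}, which represent the equivariant quantum Schubert classes \cite{AC,LS}.

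\item \emph{A residue formula} (Theorem \ref{theorem:residue}). Every structure constant of $QH^*_{\mathrm{aff}}(\Fl_n)$ is an explicit sum over the $n!$ solutions of $H_1=\cdots=H_n=0$. For $q_0=0$ this is the Vafa--Intriligator formula of \cite{KM}.
\end{enumerate}
The ring of \cite{MM} exists in every Lie type, and we treat only type A. Our formulas contain signs, and we do not claim that they are cancellation-free.

Section \ref{section:ring} recalls the ring and fixes notation. Section \ref{section:giambelli} states the Giambelli formula and draws its first consequences, the proof being postponed to Section \ref{section:proof}. Section \ref{section:residue} contains the residue formula.

\section{The affine quantum cohomology ring} \label{section:ring}

\subsection{Schubert polynomials}
Fix $n\geq2$. We use variables $x_j$, $p_j$, $q_j$ indexed by $j\in\Z$, subject to
$$x_{j+n}=x_j,\qquad p_{j+n}=p_j,\qquad q_{j+n}=q_j,$$
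together with $y=(y_1,\ldots,y_n)$. The $q_j$ have degree $2$ and the other variables have degree $1$. Put
$$R=\Z[q][x],\qquad \bq=q_0q_1\cdots q_{n-1},$$
and let $e_k$ be the $k$-th elementary symmetric polynomial in $x_1,\ldots,x_n$. For $j\in\Z$ let $s_j$ exchange $x_j$ and $x_{j+1}$, and set
$$\partial_jf=\frac{f-s_jf}{x_j-x_{j+1}}.$$
Thus $\partial_0=\partial_n$ is the divided difference in the pair $(x_n,x_1)$. Every $\partial_j$ commutes with multiplication by $e_1,\ldots,e_n$. Any $n-1$ consecutive $\partial_j$ satisfy the nil-Coxeter relations of $S_n$, so a product of them vanishes unless its word is reduced.

Call $x^a=x_1^{a_1}\cdots x_n^{a_n}$ a \emph{staircase monomial} if $0\leq a_j\leq n-j$ for all $j$, and let $\mathcal H$ be the $\Z$-span of these monomials. We need the following standard facts \cite{Macdonald}. The staircase monomials form a basis of $\Z[x]$ over $\Z[e_1,\ldots,e_n]$. The Schubert polynomials $\sch_w(x)$, $w\in S_n$, form a basis of $\mathcal H$, and $\mathcal H$ is stable under $\partial_1,\ldots,\partial_{n-1}$. The double Schubert polynomials are
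\begin{equation}\label{eq:double}
\sch_{w_0}(x;y)=\prod_{j+b\leq n}(x_j-y_b),\qquad \sch_w(x;y)=(-1)^{\ell(ww_0)}\,\partial^{(y)}_{ww_0}\sch_{w_0}(x;y),
\end{equation}
where $w_0$ is the longest permutation and $\partial^{(y)}$ acts on $y$. They lie in $\mathcal H\otimes\Z[y]$, and $\sch_w(x)=\sch_w(x;0)$. They represent the Schubert classes $\sigma_w$ and $\sigma_w^T$ in
$$H^*(\Fl_n)=\Z[x]/(e_1,\ldots,e_n),\qquad H_T^*(\Fl_n)=\Z[x,y]/(e_k-e_k(y):1\leq k\leq n).$$

\subsection{The affine quantum Chevalley operators}

\begin{definition}[$q_{ab}$, $D_{ab}$, $X_i$] \label{def:chevalley}
For integers $a<b<a+n$ put $q_{ab}=q_aq_{a+1}\cdots q_{b-1}$ and
$$D_{ab}=\partial_a\partial_{a+1}\cdots\partial_{b-1}\cdots\partial_{a+1}\partial_a=\partial_{b-1}\cdots\partial_{a+1}\partial_a\partial_{a+1}\cdots\partial_{b-1}.$$
For $1\leq i\leq n$ define a $\Z[q]$-linear operator on $R$ by
$$X_i=x_i+\sum_{i<b<i+n}q_{ib}D_{ib}-\sum_{i-n<a<i}q_{ai}D_{ai}.$$
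\end{definition}

The $X_i$ commute with multiplication by the $e_k$, so they act on $H^*(\Fl_n)[q]$. There $X_1+\cdots+X_k$ is the Chevalley operator of \cite{MM} for the divisor $\sigma_{s_k}$. Indeed, that operator adds to the cup product the terms $\langle\lambda_k-\lambda_0,\alpha^\vee\rangle q^{\alpha^\vee}D_{ab}$, where $\alpha=\alpha_a+\cdots+\alpha_{b-1}$ is a positive affine root of height less than $n$ and the $\lambda_k$ are the affine fundamental weights. The coefficient $\langle\lambda_i-\lambda_{i-1},\alpha^\vee\rangle$ is $1$ if $a\equiv i$, is $-1$ if $b\equiv i$, and is $0$ otherwise.

Mare and Mihalcea prove that these operators commute on $H^*(\Fl_n;\mathbb Q)[q]$, and they define $\star$ by requiring that multiplication by $x_i$ be $X_i$. Hence a polynomial $F\in\Z[q][p]$ represents $\sigma_w$ exactly when
$$F(X_1,\ldots,X_n)\cdot1=\sigma_w.$$
From \cite{MM} we use only this definition. Commutativity will follow from our argument.

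\subsection{The periodic Jacobi matrix}

\begin{definition}[$\bL$, $H_k$] \label{def:L}
Let $\bL$ be the endomorphism of the free $\Z[q][p]$-module with basis $\eps_j$, $j\in\Z$, given by
$$\bL\eps_j=\eps_{j-1}+p_j\eps_j-q_j\eps_{j+1}.$$
For a polynomial $g$ in one variable, $g(\bL)_{ij}$ is the coefficient of $\eps_i$ in $g(\bL)\eps_j$.

Consider the cycle with vertex set $\Z/n$ and with an edge from $j$ to $j+1$ for each $j\in\Z/n$. Give the vertex $j$ the weight $p_j$ and that edge the weight $q_j$. For $1\leq k\leq n$, let $H_k$ be the sum, over all collections of pairwise disjoint vertices and edges covering exactly $k$ vertices, of the product of the weights. These are the integrals of the periodic Toda lattice.
\end{definition}

For instance $H_1=\sum_jp_j$ and $H_2=e_2(p)+\sum_jq_j$. The entry $(\bL^a)_{ij}$ is the weighted count of the walks of length $a$ on $\Z$ from $j$ to $i$, where a step from $m$ to $m-1$, $m$ or $m+1$ has weight $1$, $p_m$ or $-q_m$. It is homogeneous of degree $a+i-j$.

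\section{The Giambelli formula} \label{section:giambelli}

\begin{definition}[$\Phi$, $\asch_w$] \label{def:phi}
Let $\Phi:R\to\Z[q][p]$ be the $\Z[q]$-linear map such that
$$\Phi\big(g(e_1,\ldots,e_n)\,x^a\big)=g(H_1,\ldots,H_n)\,\det\big[(\bL^{a_j})_{ij}\big]_{1\leq i,j\leq n}$$
for every staircase monomial $x^a$ and every polynomial $g$ with integer coefficients. Extend $\Phi$ linearly over $\Z[y]$. The \emph{affine quantum double Schubert polynomial} of $w\in S_n$ is
$$\asch_w(p;y)=\Phi(\sch_w(x;y)),$$
and we write $\asch_w(p)=\asch_w(p;0)$.
\end{definition}

A determinant is linear in each column, so \eqref{eq:double} gives
\begin{equation}\label{eq:top}
\asch_{w_0}(p;y)=\det\Big[\Big(\prod_{b=1}^{n-j}(\bL-y_b)\Big)_{ij}\Big]_{1\leq i,j\leq n},\qquad \asch_w(p;y)=(-1)^{\ell(ww_0)}\,\partial^{(y)}_{ww_0}\asch_{w_0}(p;y).
\end{equation}

\begin{lemma} \label{lemma:bijective}
The map $\Phi$ is a degree-preserving bijection, $\Phi(1)=1$, and $\Phi(e_kf)=H_k\Phi(f)$ for all $k$ and $f$.
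\end{lemma}
\begin{proof}
Only bijectivity needs an argument. Modulo the $q_j$, the matrix $\bL$ is triangular and $H_k=e_k(p)$, so $\Phi$ reduces to the substitution $x_j\mapsto p_j$. After identifying $p$ with $x$, the map $\Phi-\id$ therefore preserves the total degree and raises the degree in $q$. It is thus locally nilpotent, and $\Phi$ is invertible.
\end{proof}

\begin{theorem}[The Giambelli formula] \label{theorem:giambelli}
For all $f\in R$ and $1\leq i\leq n$,
\begin{equation}\label{eq:intertwine}
\Phi(X_if)=p_i\,\Phi(f).
\end{equation}
Consequently the operators $X_1,\ldots,X_n$ commute on $R$, and for every $w\in S_n$
$$\asch_w(X_1,\ldots,X_n;y)\cdot1=\sch_w(x;y).$$
In particular, $\asch_w(p)$ represents $\sigma_w$ in $QH^*_{\mathrm{aff}}(\Fl_n)$.
\end{theorem}

We prove \eqref{eq:intertwine} in Section \ref{section:proof}. The other assertions follow from it and Lemma \ref{lemma:bijective}: we have $X_i=\Phi^{-1}p_i\Phi$, and so $F(X)\cdot1=\Phi^{-1}(F)$ for every $F$.

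\begin{corollary}[The equivariant ring] \label{corollary:equivariant}
There is a unique structure of commutative $\Z[q][y]$-algebra with unit $1$ on $H_T^*(\Fl_n)[q]$ in which multiplication by $x_i$ is $X_i$ for each $i$. This algebra is isomorphic to
$$\Z[q][y][p]\big/\big(H_k-e_k(y):1\leq k\leq n\big),$$
and the isomorphism takes $\sigma_w^T$ to $\asch_w(p;y)$.
\end{corollary}
\begin{proof}
By Lemma \ref{lemma:bijective}, $\Phi$ maps the ideal of $R[y]$ generated by the $e_k-e_k(y)$ onto the ideal generated by the $H_k-e_k(y)$. It therefore identifies the two quotients as modules. Transporting the product gives the required algebra, by \eqref{eq:intertwine} and $\Phi(x_i)=p_i$. It is unique because every element has the form $F(X;y)\cdot1$.
\end{proof}

At $y=0$ the corollary recovers, over $\Z$, the type A presentation of \cite{MM}. The next statement recovers the polynomials of \cite{KM}, and hence at $y=0$ those of \cite{FGP}.

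\begin{proposition}[The open chain] \label{prop:open}
At $q_0=0$,
$$\asch_{w_0}(p;y)=\prod_{k=1}^{n-1}\det\big[(\bL-y_{n-k})_{ij}\big]_{1\leq i,j\leq k}.$$
\end{proposition}
\begin{proof}
When $q_0=0$ the span of the $\eps_j$ with $j\leq0$ is stable under $\bL$, and we work modulo this span. Put $M_k=\bL-y_{n-k}$, and let $\Delta_k$ be the $k$-th factor in the statement. The $j$-th column in \eqref{eq:top} is $M_jM_{j+1}\cdots M_{n-1}\eps_j$, and the $M_k$ commute. The wedge product of the columns is therefore obtained from $\eps_1$ by applying $\Lambda^kM_k$ and then wedging with $\eps_{k+1}$, for $k=1,\ldots,n-1$ in turn. Since $M_k$ maps $\eps_1,\ldots,\eps_k$ into the span of $\eps_1,\ldots,\eps_{k+1}$, the $k$-th step takes $\eps_1\wedge\cdots\wedge\eps_k$ to $\Delta_k\,\eps_1\wedge\cdots\wedge\eps_{k+1}$.
\end{proof}

\begin{example} \label{example:small}
(a) For $n=3$, \eqref{eq:top} reads
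$$\asch_{321}(p;y)=(p_1-y_2)\big((p_1-y_1)(p_2-y_1)+q_1\big)-q_0(p_2-y_1).$$
The single polynomials are
\begin{center}
\begin{tabular}{c|cccccc}
$w$ & $123$ & $213$ & $132$ & $231$ & $312$ & $321$\\\hline
$\asch_w(p)$ & $1$ & $p_1$ & $p_1+p_2$ & $p_1p_2+q_1$ & $p_1^2-q_0-q_1$ & $p_1^2p_2+q_1p_1-q_0p_2$
\end{tabular}
\end{center}
The last entry can be checked directly. We have $X_1X_2\cdot1=x_1x_2-q_1$, and then $X_1^2X_2\cdot1=x_1^2x_2-q_1x_1+q_0x_2$.

(b) For $n=4$ and $w=4123$ we have $\sch_w=x_1^3$, so
$$\asch_w(p)=(\bL^3)_{11}=p_1^3-q_1(2p_1+p_2)-q_0(2p_1+p_4).$$
The variable $p_4=p_0$ enters through a walk that visits the site $0$. Ordinary quantum Schubert polynomials for $S_n$ never involve $p_n$.
\end{example}

\begin{remark}[The staircase condition is needed] \label{remark:staircase}
Take $n=2$ and $p=0$. Since $x_1^4\equiv e_2^2$ modulo $e_1$, we get $\Phi(x_1^4)=H_2^2=(q_0+q_1)^2$. The determinant of Definition \ref{def:phi} for $a=(4,0)$ is instead $(\bL^4)_{11}=q_0^2+4q_0q_1+q_1^2$.
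\end{remark}

\section{Proof of the Giambelli formula} \label{section:proof}

Throughout this section $z$ is a further variable, $A=\Z[q][p][z,z^{-1}]$ and $\kappa=(-1)^{n-1}$. We write $\omega$ for the $\Z[q]$-algebra automorphism of $R$ with $\omega(x_j)=x_{j+1}$.

\subsection{Quantization with a spectral parameter}
Let $V$ be the $A$-module generated by the $\eps_j$, $j\in\Z$, with the relations
$$\eps_{j-n}=\kappa z\,\eps_j.$$
It is free with basis $\eps_1,\ldots,\eps_n$, and we take determinants in this basis. As $\bL$ is periodic, it induces an endomorphism $L$ of $V$, the Lax matrix of the periodic lattice. Expanding over permutations gives
\begin{equation}\label{eq:charpoly}
\det(t+L)=t^n+\sum_{k=1}^nH_kt^{n-k}+z-\kappa\bq z^{-1}.
\end{equation}
The last two terms come from the two ways of going once around the cycle.

\begin{definition}[Configurations, $\br fc$, $\Psi$] \label{def:bracket}
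A \emph{configuration} is a map $c:\Z\to\Z$ with $c(r+n)=c(r)+n$ for all $r$. Let $\delta_r$ be the indicator function of $r+n\Z$, so that $c\pm\delta_r$ is again a configuration. Let $cs_r$ be the configuration obtained from $c$ by exchanging its values at $r+mn$ and $r+1+mn$ for every $m\in\Z$. Define $\br fc\in A$, $\Z[q]$-linear in $f\in R$, by
$$\br{x^a}c=\det\big(L^{a_1}\eps_{c(1)},\ldots,L^{a_n}\eps_{c(n)}\big)$$
for \emph{all} monomials $x^a$. Finally put $\Psi(f)=\br f\id$, where $\id(r)=r$.
\end{definition}

\begin{lemma} \label{lemma:rules}
Let $f\in R$, let $c$ be a configuration and let $r\in\Z$.
\begin{enumerate}
\item[(i)] $\br{x_rf}c=p_{c(r)}\br fc+\br f{c-\delta_r}-q_{c(r)}\br f{c+\delta_r}$.
\item[(ii)] $\br{s_rf}{cs_r}=-\br fc$.
\item[(iii)] $\br f{\id+1}=z^{-1}\Psi(\omega f)$ and $\br f{\id-1}=z\,\Psi(\omega^{-1}f)$.
\item[(iv)] $\Psi(e_kf)=H_k\Psi(f)$ for $k<n$, and $\Psi(e_nf)=(H_n+z-\kappa\bq z^{-1})\Psi(f)$.
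\item[(v)] Let $\rho$ be the ring automorphism of $A$ that fixes $z$ and sends $p_j,q_j$ to $p_{j+1},q_{j+1}$. If $f\in\Z[x]$, then $\Psi(\omega f)=\rho(\Psi(f))$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $f$ is a monomial in $x$. Part (i) is the definition of $L$, applied in one column. In (ii) two columns are exchanged. When $n$ divides $r$, these two columns are also multiplied by $\kappa z$ and $\kappa z^{-1}$, and the factors cancel.

For (iii), use $\eps_{n+1}=\kappa z^{-1}\eps_1$ or $\eps_0=\kappa z\eps_n$ and rotate the columns, which contributes a second factor $\kappa$. For (iv), applying $t+L$ to every column shows that $\Psi\big(f\prod_r(t+x_r)\big)=\det(t+L)\Psi(f)$, and we compare coefficients in \eqref{eq:charpoly}.

For (v), the $\rho$-semilinear map of $V$ sending each $\eps_j$ to $\eps_{j+1}$ commutes with $L$. Applying it to every column gives
$$\br f{\id+1}=\det(\eps_2,\ldots,\eps_{n+1})\,\rho(\Psi(f))=z^{-1}\rho(\Psi(f)).$$
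Now use (iii).
\end{proof}

\subsection{Straightening}
The next rule separates two equal values of a configuration. It is a Christoffel--Darboux recurrence. On the open chain, recurrences of this kind straighten a product of two quantum elementary polynomials in the same alphabet; see \cite{FGP} and \cite[Lemma~8.6]{Samuel}.

\begin{lemma}[Straightening] \label{lemma:straighten}
If $c(r)=c(r+1)=j$, then
$$\br fc=\br{\partial_rf}{c-\delta_r}+q_j\br{\partial_rf}{c+\delta_{r+1}}.$$
\end{lemma}
\begin{proof}
We have $cs_r=c$, and $A$ is torsion-free. By Lemma \ref{lemma:rules}(ii), $\br hc=0$ for every $s_r$-invariant $h$. Both $g=\partial_rf$ and $f-x_rg$ are $s_r$-invariant, so Lemma \ref{lemma:rules}(i) gives
$$\br fc=\br{x_rg}c=\br g{c-\delta_r}-q_j\br g{c+\delta_r}.$$
Finally $(c+\delta_r)s_r=c+\delta_{r+1}$, whence $\br g{c+\delta_r}=-\br g{c+\delta_{r+1}}$.
\end{proof}

Repeated straightening produces a sum over walks, of which very few survive.

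\begin{lemma}[Walks] \label{lemma:walks}
Let $d_1,\ldots,d_{n-1}$ be $n-1$ consecutive operators $\partial_j$, listed in increasing or in decreasing order of $j$. Let $u_0,\ldots,u_n:R\to A$ be additive maps and $\alpha_m,\beta_m\in A$, and suppose that
$$u_m(f)=\alpha_m\,u_{m-1}(d_mf)+\beta_m\,u_{m+1}(d_mf)\qquad(1\leq m\leq n-1,\ f\in R).$$
Then
$$u_1(f)=\sum_{m=1}^{n-1}\alpha_1\cdots\alpha_m\,\beta_1\cdots\beta_{m-1}\,u_0(d_1\cdots d_m\cdots d_1f)+\beta_1\cdots\beta_{n-1}\,u_n(d_{n-1}\cdots d_1f).$$
\end{lemma}
\begin{proof}
Iterate the recurrence. The process stops, since each $d_m$ lowers the degree. It expresses $u_1(f)$ as a sum over the walks $1=m_1,m_2,\ldots,m_{t+1}$ with steps $\pm1$ that stop on first reaching $0$ or $n$. A walk contributes $u_{m_{t+1}}(d_{m_t}\cdots d_{m_1}f)$, multiplied by $\alpha_m$ for each step down from $m$ and by $\beta_m$ for each step up from $m$. The walks in which no down step is followed by an up step give the asserted terms. It remains to show that for every other walk the word $m_1,\ldots,m_t$ is not reduced in $S_n$.

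Such a walk begins $1,2,\ldots,m,m-1,\ldots,l,l+1$ with $1\leq l<m\leq n-1$. It ends at $0$ or $n$, so after turning at $l$ it must visit $l$ or $m$ again. Its word therefore contains the following consecutive letters: first $l,l+1,\ldots,m,\ldots,l+1,l$; then some letters (possibly none) strictly between $l$ and $m$; and then a letter equal to $l$ or $m$.

The product of the first group is the transposition $(l,m+1)$. Multiplying it on the right by the second group rearranges only the positions $l+1,\ldots,m$. Among the positions $l,\ldots,m+1$ of the resulting permutation, the first thus holds the largest value and the last holds the smallest. Both $l$ and $m$ are descents, so the word is not reduced.
\end{proof}

\begin{proposition}[The Chevalley formula with a spectral parameter] \label{prop:spectral}
Put
$$A_i=\omega^{-1}\partial_{i-n+1}\cdots\partial_{i-2}\partial_{i-1},\qquad B_i=\omega\,\partial_{i+n-2}\cdots\partial_{i+1}\partial_i.$$
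Then for all $f\in R$,
$$\Psi(X_if)=p_i\Psi(f)+z\,\Psi(A_if)-\bq z^{-1}\Psi(B_if).$$
\end{proposition}
\begin{proof}
For $0\leq m\leq n$ consider the configurations
$$U_m=\id+\delta_i+\cdots+\delta_{i+m-1},\qquad W_m=\id-\delta_i-\cdots-\delta_{i-m+1}.$$
Thus $U_0=W_0=\id$, $U_n=\id+1$ and $W_n=\id-1$. By Lemma \ref{lemma:rules}(i),
\begin{equation}\label{eq:first}
\Psi(x_if)=p_i\Psi(f)+\br f{W_1}-q_i\br f{U_1}.
\end{equation}
Let $1\leq m\leq n-1$. The configuration $U_m$ takes the value $i+m$ at both $i+m-1$ and $i+m$, and $W_m$ takes the value $i-m$ at both $i-m$ and $i-m+1$. Lemma \ref{lemma:straighten} gives
\begin{align*}
\br f{U_m}&=\br{\partial_{i+m-1}f}{U_{m-1}}+q_{i+m}\br{\partial_{i+m-1}f}{U_{m+1}},\\
\br f{W_m}&=q_{i-m}\br{\partial_{i-m}f}{W_{m-1}}+\br{\partial_{i-m}f}{W_{m+1}}.
\end{align*}
Apply Lemma \ref{lemma:walks} to each recurrence, and evaluate the terms at $U_n$ and $W_n$ by Lemma \ref{lemma:rules}(iii). We obtain
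\begin{align*}
q_i\br f{U_1}&=\sum_{m=1}^{n-1}q_{i,i+m}\Psi(D_{i,i+m}f)+\bq z^{-1}\Psi(B_if),\\
\br f{W_1}&=\sum_{m=1}^{n-1}q_{i-m,i}\Psi(D_{i-m,i}f)+z\,\Psi(A_if).
\end{align*}
Substituting in \eqref{eq:first} and collecting the terms of $\Psi(X_if)$ proves the proposition.
\end{proof}

\subsection{Removing the spectral parameter}
Let $K\subset R$ be the span of the staircase monomials over $\Z[q][e_1,\ldots,e_{n-1}]$. The polynomial $e_n$ is omitted on purpose, so that
$$R=\bigoplus_{m\geq0}e_n^mK.$$

\begin{lemma} \label{lemma:pole}
An element $f\in R$ lies in $K$ if and only if $\Psi(f)$ contains no negative power of $z$. In that case $\Phi(f)=\Psi(f)|_{z=0}$.
\end{lemma}
\begin{proof}
Let $x^a$ be a staircase monomial. Then $\bL^{a_j}\eps_j$ involves only vectors $\eps_i$ with $i\leq j+a_j\leq n$. In $V$, each $\eps_i$ with $i\leq0$ is, up to sign, a positive power of $z$ times one of $\eps_1,\ldots,\eps_n$. So the matrix with columns $L^{a_j}\eps_j$ has entries polynomial in $z$, and its value at $z=0$ is $[(\bL^{a_j})_{ij}]$. Together with Lemma \ref{lemma:rules}(iv), this shows that for every $f\in K$ the element $\Psi(f)$ is polynomial in $z$ with constant term $\Phi(f)$.

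Now suppose $f=\sum_{m=0}^Me_n^mh_m$ with $h_m\in K$, $h_M\neq0$ and $M\geq1$. By Lemma \ref{lemma:rules}(iv), the coefficient of $z^{-M}$ in $\Psi(f)$ is $(-\kappa\bq)^M\Phi(h_M)$. This is nonzero by Lemma \ref{lemma:bijective}.
\end{proof}

The definition of $K$ singles out a starting point on the cycle, but the description in Lemma \ref{lemma:pole} does not. This is what lets us apply $\partial_0$.

\begin{lemma}[Cyclic invariance] \label{lemma:cyclic}
The module $K$ is stable under $\omega^{\pm1}$ and under every $\partial_j$, $j\in\Z$. In particular it is stable under $A_i$ and $B_i$.
\end{lemma}
\begin{proof}
The module $K$ is spanned over $\Z[q]$ by elements $f$ of $\Z[x]$. For such an $f$ we have $\Psi(\omega f)=\rho(\Psi(f))$ by Lemma \ref{lemma:rules}(v). This contains no negative power of $z$, so $\omega f\in K$ by Lemma \ref{lemma:pole}. Since $\omega^n=1$, the module $K$ is stable under $\omega^{\pm1}$.

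The operators $\partial_1,\ldots,\partial_{n-1}$ preserve $\mathcal H$ and commute with the $e_k$, so they preserve $K$. Finally $\partial_0=\omega^{-1}\partial_1\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:giambelli}]
We must prove \eqref{eq:intertwine}. Replacing $f$ by $e_nf$ multiplies both sides by $H_n$, so we may assume $f\in K$. Put
$$g=X_if-\kappa\,e_nB_if.$$
By Proposition \ref{prop:spectral} and Lemma \ref{lemma:rules}(iv),
\begin{align*}
\Psi(g)&=p_i\Psi(f)+z\Psi(A_if)-\bq z^{-1}\Psi(B_if)-\kappa\,(H_n+z-\kappa\bq z^{-1})\Psi(B_if)\\
&=p_i\Psi(f)+z\Psi(A_if)-\kappa\,(H_n+z)\Psi(B_if).
\end{align*}
The elements $f$, $A_if$ and $B_if$ lie in $K$ by Lemma \ref{lemma:cyclic}, so the last expression is polynomial in $z$. By Lemma \ref{lemma:pole}, $g\in K$, and setting $z=0$ gives
$$\Phi(g)=p_i\Phi(f)-\kappa H_n\Phi(B_if).$$
Therefore $\Phi(X_if)=\Phi(g)+\kappa H_n\Phi(B_if)=p_i\Phi(f)$.
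\end{proof}

\section{The residue formula} \label{section:residue}

Define the structure constants $c_{u,v}^w(q)\in\Z[q]$ by $\sigma_u\star\sigma_v=\sum_wc_{u,v}^w(q)\,\sigma_w$, and put $J=\det(\partial H_k/\partial p_j)_{1\leq k,j\leq n}$.

\begin{theorem}[Residue formula] \label{theorem:residue}
For general $q\in\mathbb C^n$ the equations $H_1=\cdots=H_n=0$ have $n!$ distinct solutions $p\in\mathbb C^n$, and for all $u,v,w\in S_n$
$$c_{u,v}^w(q)=\sum_{H_1(p)=\cdots=H_n(p)=0}\frac{\asch_u(p)\,\asch_v(p)\,\asch_{w_0w}(p)}{J(p)}.$$
\end{theorem}
\begin{proof}
For $f\in R$, let $\int f\in\Z[q]$ be the coefficient of $\sigma_{w_0}$ in the class of $f$. Then $\int\sigma_u\sigma_v$ equals $1$ if $v=w_0u$ and $0$ otherwise, and $\int f=0$ whenever $f$ is fixed by a transposition.

We first recover the Frobenius property of \cite{MM}. The polynomials $\partial_jf$ and $g-x_j\partial_jg$ are $s_j$-invariant, so
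$$\int(\partial_jf)\,g=\int x_j(\partial_jf)(\partial_jg).$$
The right side is symmetric in $f$ and $g$. Hence $\partial_j$ is self-adjoint for the pairing $\int fg$. So is $D_{ab}$, whose word is a palindrome, and so is $X_i$.

Let $\mathcal B=\mathbb Q[q][p]/(H_1,\ldots,H_n)$. By Corollary \ref{corollary:equivariant} at $y=0$, it is free over $\mathbb Q[q]$ with basis $\asch_w(p)$, $w\in S_n$. Define $\tr:\mathcal B\to\mathbb Q[q]$ by $\tr F=\int F(X)\cdot1$. Self-adjointness and Theorem \ref{theorem:giambelli} give
$$\tr\big(\asch_u\asch_v\asch_{w_0w}\big)=\int(\sigma_u\star\sigma_v)\,\sigma_{w_0w}=c_{u,v}^w(q).$$
Moreover $\tr\asch_w$ is $1$ for $w=w_0$ and $0$ otherwise.

Since $\mathcal B$ is a complete intersection, finite and free over $\mathbb Q[q]$, it carries a $\mathbb Q[q]$-linear residue $\Res:\mathcal B\to\mathbb Q[q]$. This residue commutes with specialization of $q$, and $\Res(JF)$ is the trace of multiplication by $F$ \cite{SS}. For $q_0=0$ and general $q_1,\ldots,q_{n-1}$, the specialization of $\mathcal B$ is the ordinary quantum cohomology ring, which is reduced \cite{Kostant}. The specialization at a general $q$ is therefore reduced as well. For such $q$ there are $n!$ solutions, and $\Res F=\sum_pF(p)/J(p)$.

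It remains to see that $\Res=\tr$. The Jacobian $J$ is homogeneous of degree $\ell(w_0)$, so the last formula shows that the polynomial $\Res\asch_w$ is homogeneous of degree $\ell(w)-\ell(w_0)$. It thus vanishes for $w\neq w_0$ and is a constant for $w=w_0$. At $q=0$ we have $J=\prod_{i<j}(p_i-p_j)$, whose class is $n!\,\sigma_{w_0}$, while $\Res J=n!$. The constant is therefore $1$.
\end{proof}

\begin{example}
For $n=2$ the solutions are $p_1=-p_2=\pm\sqrt{q_0+q_1}$, and $J=2p_1$. The coefficient of $1$ in $\sigma_{21}\star\sigma_{21}$ is $\sum p_1^3/(2p_1)=q_0+q_1$, in agreement with $X_1x_1=x_1^2+q_0+q_1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AC} D. Anderson and L. Chen, \emph{Equivariant quantum Schubert polynomials}, Adv. Math. 254 (2014), 300--330.

\bibitem{CF} I. Ciocan-Fontanine, \emph{Quantum cohomology of flag varieties}, Internat. Math. Res. Notices (1995), no. 6, 263--277.

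\bibitem{FGP} S. Fomin, S. Gelfand and A. Postnikov, \emph{Quantum Schubert polynomials}, J. Amer. Math. Soc. 10 (1997), 565--596.

\bibitem{GK} A. Givental and B. Kim, \emph{Quantum cohomology of flag manifolds and Toda lattices}, Comm. Math. Phys. 168 (1995), 609--641.

\bibitem{GO} M. A. Guest and T. Otofuji, \emph{Quantum cohomology and the periodic Toda lattice}, Comm. Math. Phys. 217 (2001), 475--487.

\bibitem{Kirillov} A. N. Kirillov, \emph{Quantum Schubert polynomials and quantum Schur functions}, Internat. J. Algebra Comput. 9 (1999), 385--404.

\bibitem{KM} A. N. Kirillov and T. Maeno, \emph{Quantum double Schubert polynomials, quantum Schubert polynomials and Vafa--Intriligator formula}, Discrete Math. 217 (2000), 191--223.

\bibitem{Kostant} B. Kostant, \emph{Flag manifold quantum cohomology, the Toda lattice, and the representation with highest weight $\rho$}, Selecta Math. (N.S.) 2 (1996), 43--91.

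\bibitem{LS} T. Lam and M. Shimozono, \emph{Quantum double Schubert polynomials represent Schubert classes}, Proc. Amer. Math. Soc. 142 (2014), 835--850.

\bibitem{Macdonald} I. G. Macdonald, \emph{Notes on Schubert Polynomials}, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{Mare} A.-L. Mare, \emph{Quantum cohomology of the infinite-dimensional generalized flag manifolds}, Adv. Math. 185 (2004), 347--369.

\bibitem{MM} A.-L. Mare and L. C. Mihalcea, \emph{An affine quantum cohomology ring for flag manifolds and the periodic Toda lattice}, Proc. London Math. Soc. (3) 116 (2018), 135--181.

\bibitem{Samuel} M. J. Samuel, \emph{Triple quantum Schubert calculus}, arXiv:2610.31533 (2026).

\bibitem{SS} G. Scheja and U. Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. 278/279 (1975), 174--190.

\end{thebibliography}

\end{document}
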